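\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\T}{\mathbb{T}^{2}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\ub}{\overline{u}}
\newcommand{\jk}{\langle k\rangle}
\begin{document}

\title{Approximation of classical solutions of 2D Euler equations by white noise solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flandoli \cite{Fl} asked whether white noise solutions of the 2D Euler
equations converge to a classical solution when their initial laws concentrate
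at its datum. We show that this question is a hydrodynamic limit. The initial
laws are local equilibria of the energy-enstrophy ensemble, and they keep an
energy of order one at a frequency $\kappa\rightarrow\infty$. We prove
convergence for all H\"{o}lder data and all times when a heat bath acts on the
frequencies above $\kappa^{1.01}$. The modes responsible for the Reynolds stress
are neither damped nor forced, and it is the Euler nonlinearity that keeps them
in equilibrium. Without the bath we obtain an error bound, convergence for the
fluid at rest, and a necessary and sufficient condition for convergence in
entropy. The general case without bath remains open.
\end{abstract}

\section{Introduction}

This paper deals with an ideal fluid on the torus $\T$. Its vorticity $\omega$
and its divergence free velocity $u=K\ast\omega$ obey
\begin{equation}
\partial_{t}\omega+u\cdot\nabla\omega=0.\label{Euler}
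\end{equation}
Let $\mu$ be the law of white noise. Our background consists of three groups of
results:

\begin{enumerate}
\item a bounded initial vorticity generates a unique global bounded solution,
whose velocity is Lipschitz when the datum is H\"{o}lder continuous
(\cite{Yu}, \cite{MB});

\item there are stationary solutions with marginal $\mu$ (\cite{AC}). They can
be obtained from random point vortices, and hence from bounded solutions. The
same scheme gives the so called $\rho$-white noise solutions, for initial laws
$\rho_{0}\mu$ with $\rho_{0}$ bounded and continuous (\cite{Fl});

\item existence extends to densities of finite entropy (\cite{DFR}), to
equations with transport noise (\cite{FL1}) and to laws conditioned on the
energy (\cite{FL2}). Gibbs ensembles of vortices lead to the energy-enstrophy
measures and to the corresponding stationary solutions (\cite{GR}, \cite{GLR}).
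\end{enumerate}

According to point 2, white noise solutions are limits of classical ones. The
opposite approximation is the open problem that closes \cite{Fl}, in Section
7.2. Let $\ob_{t}$ be the solution of point 1 with datum $\ob_{0}$, let $d$ be
the metric of $H^{-1-}(\T)$ recalled in Section \ref{sect notations}, and set
\begin{equation}
\rho_{0}^{\epsilon}(\omega)=\frac{1}{Z_{\epsilon}}\exp\Big(-\frac
{d(\omega,\ob_{0})^{2}}{2\epsilon}\Big).\label{density}
\end{equation}
Do solutions with initial law $\rho_{0}^{\epsilon}\mu$ converge to $\ob_{t}$ as
$\epsilon\rightarrow0$?

This looks like a question of stability, but it is of a different nature. For
$\beta=\kappa^{2}$, let $\mu_{\beta}$ be the energy-enstrophy measure
(\cite{Kr}, \cite{ARH}). It is the centered, translation invariant Gaussian law
whose Fourier coefficients have variances
\[
v_{k}=\frac{|k|^{2}}{\beta+|k|^{2}}\quad(k\neq0),\qquad v_{0}=\frac{1}{1+\beta}.
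\]
The mode $k=0$ plays no role in the dynamics. Write $\mu_{\beta}^{f}$ for the
translate of $\mu_{\beta}$ by $f$. We shall see that $\rho_{0}^{\epsilon}\mu$ is
close to $\mu_{\beta}^{\ob_{0}}$ for a suitable $\kappa\rightarrow\infty$, which
we call the \textit{thermal frequency}. Every octave above $\kappa$ then carries
a kinetic energy of order one, comparable with the energy of $\ob$. If the flow
made the modes $|k|\sim\kappa$ anisotropic, they would exert a Reynolds stress
of order one. One has to prove that they stay in equilibrium during about
$\kappa$ of their turnover times.

This is the difficulty met in deriving fluid equations from Hamiltonian
mechanics. Olla, Varadhan and Yau \cite{OVY} overcame it by adding a noise that
leaves no trace in the limit. We also add a noise, in the form
\begin{equation}
d\widehat{\omega}(k)=B_{k}(\omega)\,dt-\lambda_{k}\widehat{\omega}(k)\,dt
+\sqrt{2\lambda_{k}v_{k}}\,dW_{k}.\label{bath}
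\end{equation}
Here $B_{k}$ is the Fourier coefficient of $-u\cdot\nabla\omega$, the $W_{k}$
are those of a cylindrical Wiener process on $L^{2}(\T)$, and $\lambda_{k}\geq
0$. The main point is that \textit{no noise is needed on the modes that have to
equilibrate}. A solution is called \textit{admissible} if it satisfies the
natural entropy inequality (Definition \ref{def adm}). Such solutions exist,
and for $\lambda_{k}\equiv0$ they include those of \cite{Fl}. We denote relative
entropy by $H$.

\begin{theorem}
\label{Thm intro}There are numbers $\kappa=\kappa_{\epsilon}=\epsilon
^{-1/2+o(1)}$ with the following properties. Let $\beta=\kappa^{2}$, $T>0$,
$\alpha>0$, and let $\ob_{0}\in C^{\alpha}(\T)$ have zero mean. Let
$\omega^{\epsilon}$ be any admissible solution of (\ref{bath}) with initial law
$\rho_{0}^{\epsilon}\mu$, and set
\[
h^{\epsilon}(t)=\beta^{-1}H\big(\mathrm{Law}(\omega_{t}^{\epsilon})\,|\,\mu_{\beta}^{\ob_{t}}\big).
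\]

i) $h^{\epsilon}(0)\rightarrow0$.

ii) Let $\lambda_{k}=\lambda1_{\{|k|\geq N\}}$, where $N$ and $\lambda$ depend on
$\epsilon$ in such a way that
\[
N/\kappa\rightarrow\infty,\qquad\lambda\,(\kappa/N)^{36}\rightarrow
\infty,\qquad\lambda\leq\kappa^{1/2}.
\]
Then $\sup_{t\leq T}h^{\epsilon}(t)\rightarrow0$. As a consequence, for every
$k\in\mathbb{Z}^{2}$,
\begin{equation}
\sup_{t\leq T}\E\,d(\omega_{t}^{\epsilon},\ob_{t})\rightarrow0,\qquad
\E\sup_{t\leq T}\big|\widehat{\omega_{t}^{\epsilon}}(k)-\widehat{\ob_{t}}(k)\big|\rightarrow0.\label{conv}
\end{equation}

iii) Let $\lambda_{k}\equiv0$ and let $\ob_{0}$ be smooth. Then, with an absolute
constant $C_{0}$,
\[
\limsup_{\epsilon\rightarrow0}\,\sup_{t\leq T}h^{\epsilon}(t)^{1/2}\leq
C_{0}T\,\Vert\ob_{0}\Vert_{L^{2}}\exp\int_{0}^{T}\Vert\nabla\ub_{t}\Vert_{\infty}dt.
\]
In particular (\ref{conv}) holds without any bath when $\ob_{0}=0$.
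\end{theorem}

\begin{remark}
In (ii) one may take $N=\kappa^{1.01}$ and $\lambda=\kappa^{1/2}$. All modes
below $\kappa^{1.01}$ then obey the Euler equations exactly. One may also let
$\lambda$ diverge as slowly as one likes. In every case the bath is weak
compared with the turnover rate $N$ of the modes on which it acts. Viscous and
hyperviscous baths are covered in Section \ref{sect main}.
\end{remark}

\begin{remark}
The theorem falls short of the problem of \cite{Fl} in two respects. For
$\ob_{0}\neq0$ we need the bath, and the datum is H\"{o}lder continuous instead
of merely bounded. Section \ref{sect open} describes what is missing.
Uniqueness of white noise solutions is neither used nor proved.
\end{remark}

The frame of the proof is the relative entropy method of Yau \cite{Yau}, which
here resembles the modulated energy method of Brenier \cite{Br}. By itself it
gives only $h^{\prime}\leq C(h+\sqrt{h})$, hence (iii). The square root has a
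reason. Changing the variances of the thermal modes by a direction dependent
factor $1+O(\delta)$ costs an entropy of order $\delta^{2}\beta$ and creates a
stress of order $\delta$.

The new step is Proposition \ref{Prop IBP}, which removes the square root. Pairs
of modes near frequency $N$ exert a fluctuating stress on the thermal modes. We
show that they can remain independent of the thermal modes only if the latter
satisfy the Gaussian integration by parts formula. This formula forces the
Reynolds stress to be that of equilibrium. The estimates use nothing but
entropy, and their loss is polynomial in $N/\kappa$.

The closest earlier works are \cite{OVY} and \cite{FFL}, where Gibbs states are
identified by testing the generator of a Hamiltonian system with weak noise.
There the noise acts at the microscopic scale itself. That noise on high modes
can control low modes was observed by Eckmann and Hairer \cite{EH}, and control
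through a quadratic interaction is the idea of Agrachev and Sarychev \cite{AS}.
Conservative random perturbations of Galerkin systems are studied in \cite{AMM}
and \cite{SW}, in fixed dimension. We know of no earlier convergence result for
the problem of \cite{Fl}.

\subsection{Notations\label{sect notations}}

We take $\T=(\mathbb{R}/2\pi\mathbb{Z})^{2}$ with normalized Lebesgue measure,
and $\widehat{f}(k)=\int fe^{-ik\cdot x}dx$. In Fourier variables the equation,
the measure $\mu$ and the norms are those of \cite{Fl}. Velocities have zero
mean, and $\widehat{u}(k)=\pm ik^{\perp}|k|^{-2}\widehat{\omega}(k)$ according to
the orientation. With $\jk^{2}=1+|k|^{2}$ we set
\[
\Vert\omega\Vert_{H^{r}}^{2}=\sum_{k}\jk^{2r}|\widehat{\omega}(k)|^{2},\qquad
d(\omega,\omega^{\prime})=\sum_{n\geq1}2^{-n}\big(\Vert\omega-\omega^{\prime}\Vert_{H^{-1-1/n}}\wedge1\big),
\]
and $H^{-1-}=\bigcap_{n}H^{-1-1/n}$. The symbols $\Vert\cdot\Vert$ and
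$\langle\cdot,\cdot\rangle$ refer to $L^{2}(\T)$. We write $m(D)$ for the Fourier
multiplier with symbol $m$, $P_{M}$ for the projection on $|k|\leq M$, and
$\mathcal{P}$ for the Leray projection. We fix a smooth radial function $s$ with
values in $[0,1]$, equal to $1$ for $|j|\leq1$ and to $0$ for $|j|\geq2$, and we
apply it to scalars as well.

\section{Energy-enstrophy measures and admissible solutions}

\subsection{Entropy}

The Cameron-Martin norm of $\mu_{\beta}$ is given by $\Vert f\Vert_{\beta}
^{2}=\sum|\widehat{f}(k)|^{2}/v_{k}$. For a vorticity of zero mean with velocity
$u$ it equals $\Vert\nabla u\Vert^{2}+\beta\Vert u\Vert^{2}$, and we also write
this as $\Vert u\Vert_{\beta}^{2}$.

We use Talagrand's inequality \cite{Ta} in the following form. If a law $\nu$
has entropy $H$ with respect to a centered Gaussian measure, then a random
variable with law $\nu$ can be realized as
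\begin{equation}
z+q,\qquad z\text{ with the Gaussian law},\qquad\E\Vert q\Vert_{CM}^{2}\leq2H,\label{Tal}
\end{equation}
where $\Vert\cdot\Vert_{CM}$ is the Cameron-Martin norm. We only need this for
finite dimensional projections. The Cameron-Martin formula gives
\begin{equation}
H(\nu|\mu_{\beta}^{f})=H(\nu|\mu_{\beta})-\E_{\nu}\langle\omega,f\rangle_{\beta}+\tfrac{1}{2}\Vert f\Vert_{\beta}^{2}.\label{CM}
\end{equation}
By (\ref{Tal}) the middle term is at most $\sqrt{2H(\nu|\mu_{\beta})}\Vert
f\Vert_{\beta}$ in absolute value. After a translation,
\begin{equation}
H(\nu|\mu_{\beta}^{f})\leq2H(\nu|\mu_{\beta}^{g})+\Vert f-g\Vert_{\beta}^{2}.\label{shift}
\end{equation}

Let $\nu^{<N}$ and $\nu^{\geq N}$ be the marginals of $\nu$ on $|k|<N$ and on
$|k|\geq N$. We define
\[
\gamma_{N}(\nu)=\beta^{-1}H\big(\nu\,|\,\nu^{<N}\otimes\mu_{\beta}^{\geq N}\big).
\]
Thus $\beta\gamma_{N}$ is the mean relative entropy of the high modes
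conditioned on the low ones, and it is at most $H(\nu|\mu_{\beta})$. Both
$H$ and $\gamma_{N}$ are lower semicontinuous under weak convergence, and they
do not increase when modes are discarded.

\subsection{The nonlinear term}

For $k\neq0$ the series $\widehat{u\otimes u}(k)=\sum_{p}\widehat{u}
(p)\otimes\widehat{u}(k-p)$ converges in the second Wiener chaos of $\mu_{\beta}
$, because $\sum_{p}|p|^{-2}|k-p|^{-2}<\infty$. An element $X$ of that chaos has
exponential tails at the scale of its $L^{2}$ norm. The entropy inequality
therefore gives
\begin{equation}
\E_{\nu}|X|\leq C\,\big(1+H(\nu|\mu_{\beta})\big)\Vert X\Vert_{L^{2}(\mu_{\beta})}.\label{chaos}
\end{equation}
So the nonzero Fourier coefficients of $P_{M}u\otimes P_{M}u$ converge in
$L^{1}(\nu)$, uniformly over laws of bounded entropy. This defines
$\mathcal{B}(u)=-\mathcal{P}\operatorname{div}(u\otimes u)$, and $B_{k}$ is the
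Fourier coefficient of its curl. The measures $\mu_{\beta}$ and $\mu$ are
equivalent, since $\sum(1-v_{k})^{2}<\infty$. Our nonlinear term coincides with
$\langle\omega\otimes\omega,H_{\phi}\rangle$ of \cite[Section 2.4]{Fl}, as both
are the double Wiener integral of $H_{\phi}$ under $\mu$.

\subsection{Admissible solutions}

The rates always satisfy $\lambda_{k}=\lambda_{-k}\geq0$ and $\lambda_{0}=0$, and
they grow at most polynomially in $k$. We put $\lambda_{\ast}(N)=\inf_{|k|\geq
N}\lambda_{k}$.

\begin{definition}
\label{def adm}Let $\omega$ be a process with paths in $C([0,T];H^{-1-})$,
adapted to a filtration in which $W$ is a Wiener process, and let $\nu_{t}$ be
the law of $\omega_{t}$. We call $\omega$ an admissible solution if it satisfies
(\ref{bath}) for every $k$ and, for all $t\leq T$ and $N\geq1$,
\begin{equation}
H(\nu_{t}|\mu_{\beta})+2\beta\lambda_{\ast}(N)\int_{0}^{t}\gamma_{N}(\nu_{r})\,dr\leq H(\nu_{0}|\mu_{\beta})<\infty.\label{adm}
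\end{equation}
\end{definition}

\begin{proposition}
Every law $\nu_{0}$ with $H(\nu_{0}|\mu_{\beta})<\infty$ is the initial law of an
admissible solution.
\end{proposition}

\begin{proof}
Consider the Galerkin approximation on $|k|\leq M$, as in \cite{AC}. The
truncated Euler field preserves volume, energy and enstrophy. Hence it preserves
the projection of $\mu_{\beta}$, and so does the bath. In the stationary case all
moments in each $H^{-1-\delta}$ are bounded uniformly in $M$. The $p$-th moments
of the increments are $O(|t-t^{\prime}|^{p/2})$ in a sufficiently negative
Sobolev space. Interpolation and Kolmogorov's criterion give tightness in
$C([0,T];H^{-1-})$. Tightness persists when the stationary laws are multiplied by
the fixed integrable density $\frac{d\nu_{0}}{d\mu_{\beta}}(\omega_{0})$.

To obtain (\ref{adm}) for the Galerkin system, split each time step $\Delta t$
in three parts. The Euler flow leaves $H$ unchanged. The bath on $|k|<N$ does not
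increase it. The bath on $|k|\geq N$ fixes the low marginal and multiplies
$\gamma_{N}$ by at most $e^{-2\lambda_{\ast}(N)\Delta t}$, by the Gaussian
logarithmic Sobolev inequality \cite{Gr}. In one step $H$ thus decreases by at
least $2\beta\lambda_{\ast}(N)\Delta t$ times the new value of $\gamma_{N}$. The
splitting scheme converges in law as $\Delta t\rightarrow0$, and (\ref{adm})
follows from lower semicontinuity and Fatou's lemma.

The same two tools give (\ref{adm}) for any limit point as $M\rightarrow\infty$,
first for each finite dimensional projection and then for the whole law. The
equation passes to the limit by (\ref{chaos}).
\end{proof}

\begin{proposition}
The $\rho$-white noise solutions constructed in \cite[Section 5]{Fl} are
admissible for $\lambda_{k}\equiv0$ and every $\beta$.
\end{proposition}

\begin{proof}
Let $\mathcal{E}=\sum_{k\neq0}|k|^{-2}(|\widehat{\omega}(k)|^{2}-1)$. Then
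$\log(d\mu_{\beta}/d\mu)=\mathrm{const}-\frac{\beta}{2}(\mathcal{E}
+|\widehat{\omega}(0)|^{2})$, and $\widehat{\omega}(0)$ is constant in time. It
is enough to prove that $H(\nu_{t}|\mu)\leq H(\nu_{0}|\mu)$ and that
$\E\,\mathcal{E}(\omega_{t})$ is constant.

In \cite{Fl} the system of $n$ vortices preserves a law $\mu_{n}^{0}$, which
converges weakly to $\mu$. It starts from the density $C_{n}\rho_{0}$ with
$C_{n}\rightarrow1$. Its entropy relative to $\mu_{n}^{0}$ is constant in time,
and tends to $H(\nu_{0}|\mu)$ because $\rho_{0}$ is bounded and continuous. The
first claim follows from the joint lower semicontinuity of $H$.

For the second we estimate the energy flux, in the spirit of \cite{CCFS}; see
\cite{Ci} and \cite{FL2} for related invariance results. Define $\mathcal{E}
_{n}$ like $\mathcal{E}$, with weights $a_{k}=s(k/n)|k|^{-2}$. After
symmetrization,
\[
\frac{d}{dt}\mathcal{E}_{n}=\Pi_{n}=\sum_{k+p+l=0}\pi_{n}(k,p,l)\,\widehat{\omega}(k)\widehat{\omega}(p)\widehat{\omega}(l),
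\]
where the three frequencies are nonzero and
\[
\pi_{n}=\pm\tfrac{1}{3}(k^{\perp}\cdot p)\big[(a_{k}-a_{p})(|p|^{-2}-|l|^{-2})-(a_{p}-a_{l})(|k|^{-2}-|p|^{-2})\big].
\]
Order them so that $|k|\leq|p|\leq|l|$. Since $|l|-|p|\leq|k|$, the bracket is
$O(|k|^{-1}|p|^{-3})$, so $|\pi_{n}|\leq C|p|^{-2}$. Moreover $\pi_{n}=0$ unless
$|k|\leq2n$ and $|p|\geq n/2$. Hence $\sum\pi_{n}^{2}\leq C$. No two frequencies
in a triad are opposite, so $\Pi_{n}$ is a bounded sequence in the third chaos of
$\mu$. It tends weakly to zero, because each coefficient vanishes eventually. The
densities $\rho_{t}$ are uniformly bounded, and therefore
\[
\E\,\mathcal{E}(\omega_{t})-\E\,\mathcal{E}(\omega_{0})=\lim_{n}\int_{0}^{t}\E_{\mu}[\rho_{r}\Pi_{n}]\,dr=0.
\]
\end{proof}

\section{The initial laws are local equilibria}

\begin{proposition}
\label{Prop initial}There are numbers $\kappa=\epsilon^{-1/2+o(1)}$ such that
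$H(\rho_{0}^{\epsilon}\mu\,|\,\mu_{\beta}^{\ob_{0}})=o(\beta)$ for every
$\ob_{0}\in L^{2}(\T)$.
\end{proposition}

The reason is that $d$ is dominated by terms of large index $n$. Near the
thermal frequency these terms cannot be told apart from the energy.

\medskip
\begin{proof}
\textbf{Step 1} (choice of $\kappa$). Write $L=\log\kappa$, $X=\omega-\ob_{0}$,
$X_{k}=\widehat{X}(k)$ and $\sigma_{n}(X)=\Vert X\Vert_{H^{-1-1/n}}^{2}$. Let
$\widetilde{\mu}$ be the centered Gaussian law with variances $\widetilde{v}
_{k}=\jk^{2}/(\beta+\jk^{2})$, and set $\sigma_{n}=\E_{\widetilde{\mu}}\sigma
_{n}(X)$. Splitting the sums at $\jk=\kappa$ we find
\[
\widetilde{H}:=H(\widetilde{\mu}|\mu)\leq C\beta,\qquad c\,n\kappa^{-2/n}\leq\sigma_{n}\leq Cn\kappa^{-2/n}\quad(n\geq2),
\]
and $c\kappa^{-2}\leq\sigma_{1}\leq\sigma_{2}$. Define two continuous functions
of $\kappa\geq2$ by
\[
D_{0}=\sum_{n}2^{-n}(\sigma_{n}^{1/2}\wedge1),\qquad D_{1}=\sum_{n}2^{-n}\kappa^{-2/n}\sigma_{n}^{-1/2}.
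\]
Both are bounded. Both are at least $e^{-C\sqrt{L}}$, as a term with
$n\approx\sqrt{L}$ shows. For small $\epsilon$ we may therefore choose $\kappa$
with
\[
\epsilon\beta=D_{0}D_{1},
\]
and then $\kappa=\epsilon^{-1/2+o(1)}$. The indices outside $I=[L^{1/4}
,L^{3/4}]$ contribute $O(e^{-cL^{3/4}})$ to both sums, and $\max_{n\in I}
\sigma_{n}\rightarrow0$. In particular $D_{0}\leq CL^{3/4}D_{1}$, that is,
$D_{0}^{2}/\epsilon\leq C\beta L^{3/4}$.

\textbf{Step 2} (a good set). Let $\nu$ be the law of $X$ under $\rho
_{0}^{\epsilon}\mu$, and let $J=d(X,0)^{2}/2\epsilon$. The density $d\nu/d\mu$ is
proportional to $\exp(-J-\langle X,\ob_{0}\rangle)$. Minkowski's inequality gives
$\E_{\widetilde{\mu}}J\leq D_{0}^{2}/2\epsilon$. Bounding the normalizing constant
from below by Jensen's inequality under $\widetilde{\mu}$, we get
\begin{equation}
\log\frac{d\nu}{d\mu}\leq\widetilde{H}+\frac{D_{0}^{2}}{2\epsilon}-J-\langle X,\ob_{0}\rangle,\qquad
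\Big\Vert\frac{d\nu}{d\mu}\Big\Vert_{L^{2}(\mu)}\leq e^{C\beta L^{3/4}}.\label{upper}
\end{equation}
Let $\mathcal{G}$ be the event that $|\langle X,\ob_{0}\rangle|\leq\kappa L$ and
\[
\Big|\sum_{\jk>\kappa L}(\kappa/\jk)^{2/n}\jk^{-2}(|X_{k}|^{2}-\widetilde{v}_{k})\Big|\leq L^{-1/4}\qquad\text{for all }n\in I\cup\{\infty\}.
\]
Under $\mu$ these sums have mean $O(L^{-2})$. Both the largest coefficient and
the sum of the squared coefficients are $O((\kappa L)^{-2})$. Bernstein's
inequality gives $\mu(\mathcal{G}^{c})\leq e^{-c\beta L^{3/2}}$. By (\ref{upper})
and the Cauchy-Schwarz inequality, $\nu(\mathcal{G}^{c})\leq e^{-\beta}$.

\textbf{Step 3} (linearization of $J$). Set
\[
U=\sum_{\jk\leq\kappa L}\jk^{-2}|X_{k}|^{2},\qquad V=\E_{\widetilde{\mu}}U\leq C\log L,\qquad y=(U-V)\wedge\log L.
\]
Then $|y|\leq C\log L$ and $U\geq V+y\geq0$. For $n\in I$ and $\jk\leq\kappa L$
we have $(\kappa/\jk)^{2/n}\geq1-2L^{-1/4}\log L$. Since $t^{2/n}\leq1+2t/n$, we
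also have
\[
\sum_{\jk\leq\kappa L}(\kappa/\jk)^{2/n}\jk^{-2}\widetilde{v}_{k}\leq V+\frac{2}{n\beta}\sum_{\jk\leq\kappa}\frac{\kappa}{\jk}\leq V+CL^{-1/4}.
\]
Hence $\sigma_{n}(X)\geq\sigma_{n}+\kappa^{-2/n}(y-o(1))$, uniformly on
$\mathcal{G}$ and in $n\in I$. We expand the square root, using $\kappa
^{-2/n}/\sigma_{n}\leq CL^{-1/4}$, and obtain
\[
\sigma_{n}(X)^{1/2}\wedge1\geq\sigma_{n}^{1/2}+\tfrac{1}{2}\kappa^{-2/n}\sigma_{n}^{-1/2}(y-o(1)).
\]
Summing over $I$ gives $d(X,0)\geq D_{0}+\frac{1}{2}D_{1}(y-o(1))$. As
$d^{2}\geq D_{0}^{2}+2D_{0}(d-D_{0})$, the choice of $\kappa$ yields
\begin{equation}
J\geq\frac{D_{0}^{2}}{2\epsilon}+\frac{\beta}{2}(y-o(1))\qquad\text{on }\mathcal{G}.\label{linear}
\end{equation}

\textbf{Step 4} (entropy). On $\mathcal{G}\cap\{U-V>\log L\}$, (\ref{upper}) and
(\ref{linear}) give $d\nu/d\mu\leq e^{-\beta}$. So $\mathcal{G}^{\prime
}=\mathcal{G}\cap\{U-V\leq\log L\}$ has $\nu$-probability at least
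$1-2e^{-\beta}$. We have
\[
\log\frac{d\widetilde{\mu}}{d\mu}=\widetilde{H}-\frac{\beta}{2}\widetilde{\mathcal{E}},\qquad
\widetilde{\mathcal{E}}=\sum_{k}\jk^{-2}(|X_{k}|^{2}-\widetilde{v}_{k}).
\]
On $\mathcal{G}^{\prime}$ we have $\widetilde{\mathcal{E}}=y+o(1)$, so
$\log(d\nu/d\widetilde{\mu})\leq o(\beta)$ there. Everywhere it is at most
$Z=C\beta L+\beta|\widetilde{\mathcal{E}}|+|\langle X,\ob_{0}\rangle|$. By
(\ref{upper}), $\nu(Z>t)\leq2\exp(\beta L-ct/\beta^{2})$, so $\E_{\nu}Z^{2}$ is
bounded by a power of $\beta$. The complement of $\mathcal{G}^{\prime}$ is thus
negligible, and $H(\nu|\widetilde{\mu})=o(\beta)$.

Finally, $v_{k}\leq\widetilde{v}_{k}$ and $v_{0}=\widetilde{v}_{0}$, whence
\[
\log\frac{d\widetilde{\mu}}{d\mu_{\beta}}\leq\frac{\beta}{2}\sum_{k\neq0}|k|^{-2}\jk^{-2}|X_{k}|^{2}.
\]
By (\ref{Tal}) for $\widetilde{\mu}$, the $\nu$-expectation of the right hand side
is at most
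\[
\beta\sum_{k\neq0}|k|^{-2}(\beta+\jk^{2})^{-1}+2H(\nu|\widetilde{\mu})=o(\beta).
\]
Therefore $H(\nu|\mu_{\beta})=o(\beta)$.
\end{proof}

\section{Main results\label{sect main}}

Theorem \ref{Thm intro} is a special case of a stability result for general
initial laws and baths. We consider a family of admissible solutions indexed by
$\epsilon$, with $\kappa\rightarrow\infty$. We assume that, for some constants
$C_{\ast}$ and $r$,
\begin{equation}
H(\nu_{0}|\mu_{\beta})\leq C_{\ast}\beta,\qquad\sup_{k\neq0}\lambda_{k}|k|^{-r}\rightarrow0.\label{H1}
\end{equation}

\begin{theorem}
\label{Thm main}Assume (\ref{H1}). Let $\ob$ be a smooth solution of
(\ref{Euler}) of zero mean, and let $h(t)=\beta^{-1}H(\nu_{t}|\mu_{\beta}
^{\ob_{t}})$. The following statements hold with an absolute constant $C_{0}$.

i) Uniformly in $t\leq T$,
\[
h(t)^{1/2}\leq\big(h(0)^{1/2}+C_{0}t\Vert\ob_{0}\Vert\big)\exp\Big(\int_{0}^{t}\Vert\nabla\ub\Vert_{\infty}\Big)+o(1).
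\]

ii) Suppose there are $N=N_{\epsilon}$ such that $\Lambda=N/\kappa\rightarrow
\infty$ and
\begin{equation}
\max_{|k|\leq2N}\lambda_{k}\leq\kappa^{1/2},\qquad\Lambda^{36}\Big(\frac{1}{\kappa}+\int_{0}^{T}\gamma_{N}(\nu_{t})\,dt\Big)\rightarrow0.\label{H2}
\end{equation}
Then, uniformly in $t\leq T$,
\[
h(t)\leq h(0)\exp\Big(C_{0}\int_{0}^{t}\Vert\nabla\ub\Vert_{\infty}\Big)+o(1).
\]
\end{theorem}

\begin{remark}
\label{remark rates}By (\ref{adm}), $\int_{0}^{T}\gamma_{N}\,dt\leq C_{\ast
}/\lambda_{\ast}(N)$. Given the first condition in (\ref{H2}), the second one
therefore holds as soon as $\Lambda^{-36}\lambda_{\ast}(N)\rightarrow\infty$.
This covers the Navier-Stokes rates $\lambda_{k}=\vartheta|k|^{2}$ with
$\kappa^{-2}\ll\vartheta\leq\kappa^{-7/4}$, if $\Lambda$ grows slowly. It also
covers $\lambda_{k}=\kappa^{1/2}(|k|/2N)^{r}$ with $N=\kappa^{1.01}$ and
$r\geq1$. For $r>50$ the damping rate at the thermal frequency then tends to
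zero.
\end{remark}

\section{Equilibrium of the thermal modes}

Throughout this section we assume (\ref{H1}) and (\ref{H2}). Fix a real even
function $m\in C_{c}^{\infty}(\mathbb{R}^{2}\backslash\{0\})$. The thermal
velocity and its equilibrium covariance are
\[
\xi=m(D/\kappa)u,\qquad\Sigma=\E_{\mu_{\beta}}[\xi(x)\otimes\xi(x)].
\]
The matrix $\Sigma$ does not depend on $x$ and is bounded uniformly in $\kappa$.

\begin{proposition}
\label{Prop IBP}For all $F\in C_{c}^{\infty}(\mathbb{R}^{2})$, $g\in C^{\infty
}([0,T]\times\T)$ and $l\in\{1,2\}$,
\[
\sup_{t\leq T}\Big|\int_{0}^{t}\E\int_{\T}g\,\Big(F(\xi)\xi_{l}-\sum_{n}\Sigma_{nl}\,\partial_{n}F(\xi)\Big)dx\,dt^{\prime}\Big|\rightarrow0.
\]
\end{proposition}

We take $\epsilon$ so small that $\Lambda\geq2$ and $m$ is supported in
$\{|j|<\Lambda\}$. Constants implied by $\lesssim$ may depend on $C_{\ast}$, $T$
and the fixed smooth functions. They do not depend on $\epsilon$ or on the
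parameters $x,y,Q,M$ below. We denote by $w$ the part of $u$ with frequencies
$|k|<N$, so that $\xi$ is a function of $w$. We denote by $A$ the derivative
along the Euler field $\mathcal{B}(u)$.

\subsection{A test function and its Gaussian average}

Let $\varphi$ be smooth, real, even and supported in $\{1<|p|<2\}$. Define
\[
\zeta=N^{-1}\varphi(D/N)\omega,\qquad c_{N}=\E_{\mu_{\beta}}\cos\zeta(x),\qquad Y=c_{N}-\cos\zeta.
\]
The field $Y$ is bounded and depends only on the modes $N\leq|k|\leq2N$. We have
$c_{N}\rightarrow c_{\infty}=\exp(-\frac{1}{2}\int\varphi^{2})$. For $x\in\T$ and
$y\in\mathbb{R}^{2}$, our test function is
\[
\Psi_{x}=F(\xi(x))\,Y(x^{\prime}),\qquad x^{\prime}=x+y/\kappa.
\]

Let $U_{x}=\E_{\mu_{\beta}}[\zeta(x)u]$. It is a deterministic velocity field,
the translate of $U_{0}$ by $x$. Its stress is described by the real symmetric
matrices
\[
\tau_{N}(k)=N^{2}\,\widehat{U_{0}\otimes U_{0}}(k)=\sum_{p}\varphi\Big(\frac{p}{N}\Big)\varphi\Big(\frac{p-k}{N}\Big)v_{p}v_{p-k}\frac{p^{\perp}\otimes(p-k)^{\perp}}{|p|^{2}|p-k|^{2}}.
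\]
They are uniformly bounded. Being Riemann sums, they satisfy
\begin{equation}
\tau_{N}(k)\rightarrow\tau=\int_{\mathbb{R}^{2}}\varphi(p)^{2}\,\frac{p^{\perp}\otimes p^{\perp}}{|p|^{4}}\,dp,\label{tau}
\end{equation}
uniformly for $k/\kappa$ in a bounded set. With $j=k/\kappa$, define
\begin{equation}
\ell(x)=\frac{c_{N}}{\Lambda^{2}}\sum_{0<|k|<N}i\,(1+|j|^{2})\,(\tau_{N}(k)j)\cdot\widehat{u}(k)\,e^{ik\cdot x},\label{ell}
\end{equation}
\[
\Gamma_{x}(w)=\nabla F(\xi(x))\cdot\E_{\mu_{\beta}}[\xi(x)\ell(x^{\prime})]-F(\xi(x))\,\ell(x^{\prime}).
\]

\begin{lemma}
\label{lemma average}Let $M\geq4N$, and let $z$ be a velocity field with
frequencies $N\leq|k|\leq M$, distributed according to $\mu_{\beta}$. For every
$w$,
\[
\E_{z}\big[\kappa^{-1}A\Psi_{x}(w+z)\big]=\Gamma_{x}(w).
\]
\end{lemma}

\begin{proof}
We have $\E Y=0$. Gaussian integration by parts gives $\E[Y(x^{\prime})z]=0$ and
$\E[Y(x^{\prime})\,z\otimes z]=c_{N}U_{x^{\prime}}\otimes U_{x^{\prime}}$. Hence
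\[
\E_{z}[Y(x^{\prime})\mathcal{B}(w+z)]=c_{N}\mathcal{B}(U_{x^{\prime}}),
\]
which does not depend on $w$. Denote by $\kappa e$ the part of this field with
frequencies $|k|<N$. A computation of Fourier coefficients shows that $\langle
w,e\rangle_{\beta}=\ell(x^{\prime})$.

Let $\Theta$ be a smooth compactly supported function of $w$, and abbreviate
$F=F(\xi(x))$. The Galerkin field on $|k|\leq M$ preserves the projection of
$\mu_{\beta}$. Under this measure we therefore have
\[
\E[\Theta\,A\Psi_{x}]=-\E[\Psi_{x}\,A\Theta]=-\kappa\,\E[F\,\partial_{e}\Theta]=\kappa\,\E\big[\Theta\,(\partial_{e}F-F\ell(x^{\prime}))\big].
\]
Since $\partial_{e}\xi(x)=\E_{\mu_{\beta}}[\xi(x)\langle w,e\rangle_{\beta}]$, the
last factor in parentheses is $\Gamma_{x}$. As $\Theta$ is arbitrary, the lemma
follows.
\end{proof}

\subsection{Laws whose high modes are close to equilibrium}

Entropy of order $\beta$ does not prevent the energy from concentrating on small
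sets, so we need a local cutoff. Let $\theta(x)=\kappa^{2}(1+\kappa|x|)^{-6}$,
where $|x|$ is the distance to $0$ in $\T$. We have $\int\theta\lesssim1$ and
$\theta\ast\theta\lesssim\theta$. With $S=s(D/N)$ and $Q\geq1$, set
\[
|f|_{x}=\big(\theta\ast|Sf|^{2}\big)(x)^{1/2},\qquad\chi_{x}(u)=s\big(Q^{-1}(1+|u|_{x}^{2})^{1/2}\big).
\]
The first two derivatives of $\chi_{x}$ with respect to the seminorm $|\cdot
|_{x}$ are $O(1/Q)$.

\begin{lemma}
\label{lemma replace}Let $H(\nu|\mu_{\beta})\leq C_{\ast}\beta$ and $\gamma
=\gamma_{N}(\nu)$. For every function $g$ on $\T$ with $|g|\leq1$,
\[
\Big|\E_{\nu}\int g\,\big(\kappa^{-1}A(\chi_{x}\Psi_{x})-\Gamma_{x}\big)dx\Big|\lesssim\Lambda^{4}(1+|y|)^{6}\big(Q^{2}\sqrt{\gamma}+Q^{-1}\big).
\]
\end{lemma}

\begin{proof}
The function $\chi_{x}\Psi_{x}$ depends only on the modes $|k|\leq2N$ and has a
bounded gradient. By (\ref{chaos}) we may replace $u$ with $P_{M}u$, provided the
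bounds are uniform in $M\geq4N$.

\textbf{Step 1} (coupling). Apply (\ref{Tal}) to the conditional law of the high
modes given $w$. We obtain $u=w+z+q$, where $z$ is as in Lemma
\ref{lemma average} and \textit{independent} of $w$. The remainder $q$ has
frequencies $|k|\geq N$ and $\E\Vert\nabla q\Vert^{2}\leq2\beta\gamma$. In
particular $\E\Vert q\Vert^{2}\leq2\gamma\lesssim\sqrt{\gamma}$. A second
application of (\ref{Tal}) gives $\E\Vert w\Vert^{2}\leq\E\Vert P_{2N}u\Vert
^{2}\lesssim\log\Lambda$.

Put $u^{\prime}=w+z$ and
\[
\sigma(u)=s(D/2N)(u\otimes u)-\E[z\otimes z].
\]
The last term is a constant matrix, so $S\mathcal{B}(u)=-S\mathcal{P}
\operatorname{div}\sigma(u)$. We claim that
\begin{equation}
\sigma(u^{\prime})=w\otimes w+\sigma^{\prime},\quad\E\Vert\sigma^{\prime}\Vert^{2}\lesssim\log\Lambda,\qquad
\E\Vert\sigma(u)-\sigma(u^{\prime})\Vert_{L^{1}}\lesssim\sqrt{\gamma}\log\Lambda.\label{stress}
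\end{equation}
Only frequencies $|k|\leq5N$ of $z$ enter the terms of $\sigma^{\prime}$ that are
linear in $w$. By independence, these terms have mean square $\lesssim\E\Vert
w\Vert^{2}$. The centered term quadratic in $z$ has mean square
\[
\lesssim\sum_{|k|\leq4N}\ \sum_{|p|,|k-p|\geq N}|p|^{-2}|k-p|^{-2}\lesssim1.
\]
In $\sigma(u)-\sigma(u^{\prime})$, the terms $q\otimes w$ and $q\otimes q$ are
handled by the Cauchy-Schwarz inequality, since $s(D/2N)$ is bounded on $L^{1}$.
For $q\otimes z$, let $q_{n}$ be the part of $q$ with $2^{n}N\leq|k|<2^{n+1}N$.
It interacts only with the part $z_{n}$ of $z$ with $|k|\leq2^{n+3}N$. We have
$\E\Vert q_{n}\Vert^{2}\lesssim4^{-n}\gamma$ and $\E\Vert z_{n}\Vert^{2}\lesssim
n+1$. Summing over $n\geq0$ proves (\ref{stress}). It follows that $\E\Vert
\sigma(u)\Vert_{L^{1}}\lesssim\log\Lambda$.

\textbf{Step 2} (derivative of the cutoff). We have $|A\chi_{x}|\lesssim
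Q^{-1}|\mathcal{B}(u)|_{x}$. Let $f=S\mathcal{B}(u)$. The symbol of
$\mathcal{P}\operatorname{div}$ is homogeneous of degree one and smooth away from
zero. A dyadic decomposition shows that the kernel of $S\mathcal{P}
\operatorname{div}$ has $L^{1}$ norm $O(N)$. Thus $\Vert f\Vert_{L^{1}}\lesssim
N\Vert\sigma(u)\Vert_{L^{1}}$.

Moreover $f=\psi\ast f$, where $\psi$ is the kernel of $s(D/2N)$ and $\psi
^{2}\lesssim N^{4}\kappa^{-2}\theta$. By Minkowski's inequality,
\[
\int(\theta\ast|f|^{2})^{1/2}dx\leq\Vert f\Vert_{L^{1}}\int(\theta\ast\psi^{2})^{1/2}dx\lesssim\Lambda^{2}\Vert f\Vert_{L^{1}}.
\]
Therefore $\E\int|\kappa^{-1}\Psi_{x}A\chi_{x}|\,dx\lesssim Q^{-1}\Lambda^{3}
\log\Lambda$.

\textbf{Step 3} (replacing $u$ by $u^{\prime}$). We have
\[
A\Psi_{x}=Y(x^{\prime})\nabla F(\xi(x))\cdot A\xi(x)+F(\xi(x))\sin\zeta(x^{\prime})\,A\zeta(x^{\prime}).
\]
Both $\kappa^{-1}A\xi$ and $\kappa^{-1}A\zeta$ are convolutions of $\sigma(u)$.
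Their kernels are bounded by $C\theta$ and by $C\Lambda N^{2}(1+N|x|)^{-6}\leq
C\Lambda^{3}\theta$ respectively. A translation by $y/\kappa$ changes $\theta$ by a
factor at most $(1+|y|)^{6}$. With $\mathcal{K}=\Lambda^{3}(1+|y|)^{6}$, we get
\begin{equation}
|\kappa^{-1}A\Psi_{x}(u^{\prime})|\lesssim\mathcal{K}\,\big(|w|_{x}^{2}+\theta\ast|\sigma^{\prime}|(x)\big).\label{pointwise}
\end{equation}
The cutoff and the coefficients of $A\xi$ and $A\zeta$ are bounded. When $u$ is
replaced by $u^{\prime}$, they change by at most a constant times
\[
\Delta_{x}=1\wedge\big(|\zeta[q](x^{\prime})|+|q|_{x}\big),\qquad\E\int\Delta_{x}^{2}\,dx\lesssim\gamma,
\]
where $\zeta[q]$ is $\zeta$ computed for the velocity $q$. If one of $\chi_{x}
(u)$, $\chi_{x}(u^{\prime})$ is nonzero, then $|w|_{x}\leq2Q+|z|_{x}+|q|_{x}$.
Consequently
\begin{align*}
&\kappa^{-1}\big|(\chi_{x}A\Psi_{x})(u)-(\chi_{x}A\Psi_{x})(u^{\prime})\big|\\
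&\qquad\lesssim\mathcal{K}\,\Big(\theta\ast|\sigma(u)-\sigma(u^{\prime})|+\Delta_{x}\big(Q^{2}+|z|_{x}^{2}+\theta\ast|\sigma^{\prime}|\big)+|q|_{x}^{2}\Big).
\end{align*}
The Gaussian field $Sz$ has bounded variance, so $\E|z|_{x}^{4}\lesssim1$. By
(\ref{stress}) and the Cauchy-Schwarz inequality, the right hand side has
expected integral $\lesssim\mathcal{K}Q^{2}\sqrt{\gamma}\log\Lambda$.

\textbf{Step 4} (removing the cutoff). We have $|\chi_{x}(u^{\prime})-\chi
_{x}(w)|\lesssim Q^{-1}|z|_{x}$. By (\ref{pointwise}) and the independence of $z$
and $w$, replacing $\chi_{x}(u^{\prime})$ with $\chi_{x}(w)$ costs $O(\mathcal{K}
Q^{-1}\log\Lambda)$. We can now average over $z$. Lemma \ref{lemma average} leaves
$\chi_{x}(w)\Gamma_{x}(w)$.

The multiplier in (\ref{ell}) is $O(\Lambda)$, so $\E\int\Gamma_{x}^{2}
\,dx\lesssim\Lambda^{2}\log\Lambda$. Also $1-\chi_{x}(w)\leq Q^{-1}(1+|w|_{x}
^{2})^{1/2}$. Dropping $\chi_{x}(w)$ therefore costs $O(Q^{-1}\Lambda\log\Lambda
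)$. The sum of all errors is as stated.
\end{proof}

\subsection{Proof of Proposition \ref{Prop IBP}}

We apply It\^{o}'s formula to $\int g\,\chi_{x}\Psi_{x}\,dx$. This quantity and
its partial derivative in time are $O(1)$. The first two derivatives of $\chi
_{x}\Psi_{x}$ are bounded with respect to the seminorm
\[
f\mapsto|m(D/\kappa)f(x)|+|\zeta[f](x^{\prime})|+|f|_{x},
\]
whose square has integral in $x$ at most $C\Vert P_{2N}f\Vert^{2}$. By the first
condition in (\ref{H2}), the damping and the It\^{o} correction have expectation
$O(\kappa^{1/2}\log\Lambda)$.

Divide the resulting identity by $\kappa$ and use Lemma \ref{lemma replace} at
each time. Set $\eta=\kappa^{-1}+\int_{0}^{T}\gamma_{N}(\nu_{t})dt$ and choose
$Q=\eta^{-1/6}$. We find
\begin{equation}
\sup_{t\leq T}\Big|\int_{0}^{t}\E\int g\,\Lambda^{2}\Gamma_{x}\,dx\,dt^{\prime}\Big|\lesssim(1+|y|)^{6}\Lambda^{6}\eta^{1/6}.\label{small}
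\end{equation}
By (\ref{H2}), $\Lambda^{6}\eta^{1/6}\rightarrow0$.

It remains to recover $\xi_{l}$ from translates of $\ell$. Choose $\varphi
_{1}\neq0$ even in each coordinate and supported in a narrow double cone around
the first axis. Its matrix $\tau_{1}$ in (\ref{tau}) is diagonal with distinct
eigenvalues. Let $\varphi_{2}$ be the rotation of $\varphi_{1}$ by $\pi/4$, with
matrix $\tau_{2}$. The two matrices have no common eigenvector. Hence the
quadratic forms $t_{n}(j)=\tau_{n}j\cdot j^{\perp}$ have no common zero except
$j=0$, and the symbols
\[
b_{n}(j)=\frac{-i\,m(j)\,j_{l}^{\perp}\,t_{n}(j)}{c_{\infty}(1+|j|^{2})\,(t_{1}(j)^{2}+t_{2}(j)^{2})},\qquad n=1,2,
\]
are smooth, odd, imaginary and compactly supported. We can thus write
\[
b_{n}(D/\kappa)f(x)=\int_{\mathbb{R}^{2}}\check{b}_{n}(y)f(x+y/\kappa)\,dy
\]
with real Schwartz functions $\check{b}_{n}$ independent of $\epsilon$.

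Let $\ell_{n}$ be the field (\ref{ell}) associated with $\varphi_{n}$, and put
$\widetilde{\xi}=\Lambda^{2}\sum_{n}b_{n}(D/\kappa)\ell_{n}$. The vector
$\widehat{u}(k)$ is parallel to $j^{\perp}$, so $j_{l}^{\perp}\,(\tau_{n}
j)\cdot\widehat{u}(k)=t_{n}(j)\widehat{u}_{l}(k)$. By (\ref{tau}), the difference
$\widetilde{\xi}-\xi_{l}$ is obtained from $u$ by a multiplier that tends to zero
uniformly and vanishes unless $k/\kappa\in\operatorname{supp}m$. By (\ref{Tal}),
$\E\Vert\widetilde{\xi}-\xi_{l}\Vert^{2}\rightarrow0$ under $\mu_{\beta}$, and
under $\nu_{t}$ uniformly in $t$.

Integrate $\Lambda^{2}\Gamma_{x}$, for $\varphi=\varphi_{n}$, against $\check
{b}_{n}(y)dy$ and sum over $n$. The result is
\[
\nabla F(\xi(x))\cdot\E_{\mu_{\beta}}[\xi(x)\widetilde{\xi}(x)]-F(\xi(x))\widetilde{\xi}(x).
\]
Its space-time average against $g$ tends to zero in expectation by
(\ref{small}). Replacing $\widetilde{\xi}$ with $\xi_{l}$ completes the proof.

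\section{Proof of Theorem \ref{Thm main}}

\subsection{The Reynolds stress}

Let $G$ be a smooth field of symmetric matrices with zero mean. Let $\ob\in
L^{2}$ have zero mean and velocity $\ub$, and put $h=\beta^{-1}H(\nu|\mu_{\beta
}^{\ob})$. The random variable
\[
\mathcal{R}=\big\langle(u-\ub)\otimes(u-\ub),G\big\rangle
\]
is well defined when $h<\infty$, because $G$ has zero mean. Given $\delta
\in(0,1)$, choose the function $m$ of the previous section with $0\leq m\leq1$
and $m=1$ on $\{\delta\leq|j|\leq1/\delta\}$. Given $R\geq1$, set
\[
\Phi(\xi)=s(\xi/R)\,\xi\otimes\xi.
\]

\begin{lemma}
\label{lemma Reynolds}i) With an absolute constant $C_{0}$,
\[
|\E_{\nu}\mathcal{R}|\leq2\Vert G\Vert_{\infty}h+C_{0}\big(\Vert G\Vert+\kappa^{-1}\Vert\nabla G\Vert\big)\sqrt{h}.
\]
The same bound, increased by $C_{G}/\kappa$, holds for $\E_{\nu}|\mathcal{R}|$.

ii) Let $h$ stay bounded, and let $G$ and $\ob$ range in bounded subsets of
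$C^{\infty}$. Then, uniformly as $\kappa\rightarrow\infty$ with $\delta$ and $R$
fixed,
\[
\Big|\E_{\nu}\mathcal{R}-\E_{\nu}\int G:\Phi(\xi)\,dx\Big|\leq C_{0}\Vert G\Vert_{\infty}h+C\delta+\frac{C_{\delta}}{R}+o(1).
\]
Here $C$ does not depend on $\delta$ or $R$, and $C_{\delta}$ does not depend on
$R$.
\end{lemma}

\begin{proof}
i) By (\ref{chaos}) we may again work with projections. By (\ref{Tal}),
$P_{M}(u-\ub)=z+q$. Now $z$ is the equilibrium velocity on all modes $|k|\leq M$,
and $\E\Vert(1-\Delta/\beta)^{1/2}q\Vert^{2}\leq2h$. The projected stress is
\[
\langle Gz,z\rangle+2\langle Gz,q\rangle+\langle Gq,q\rangle.
\]
The first term is centered, and its $L^{2}$ norm is at most $C_{G}(\sum_{p}
(\beta+|p|^{2})^{-2})^{1/2}\leq C_{G}/\kappa$. The last term has expected modulus
at most $2\Vert G\Vert_{\infty}h$.

For a bounded symbol $b$, translation invariance of $z$ gives
\[
\E\big\Vert(1-\Delta/\beta)^{-1/2}\big(G\,b(D/\kappa)z\big)\big\Vert^{2}\leq\sum_{p}\sum_{k\neq0}\frac{|\widehat{G}(p)|^{2}\,|b(k/\kappa)|^{2}}{(\beta+|k|^{2})(1+|k+p|^{2}/\beta)}.
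\]
Since $1+|k|^{2}/\beta\leq2(1+|p|^{2}/\beta)(1+|k+p|^{2}/\beta)$, we deduce
\begin{equation}
\E|\langle G\,b(D/\kappa)z,q\rangle|\leq2\big(\Vert G\Vert+\kappa^{-1}\Vert\nabla G\Vert\big)\sqrt{h}\,\Big(\frac{1}{\beta}\sum_{k\neq0}\frac{|b(k/\kappa)|^{2}}{(1+|k/\kappa|^{2})^{2}}\Big)^{1/2}.\label{cross}
\end{equation}
For $b=1$ the last factor is bounded, which proves (i).

ii) For $b=1-m^{2}$ the last factor in (\ref{cross}) is $O(\delta)$. Put
$z_{1}=m(D/\kappa)z$ and $q_{1}=m(D/\kappa)q$. The field $z_{1}$ is Gaussian with
variance at most $C_{\delta}$. The commutator of $G$ and $m(D/\kappa)$ has norm at
most $C_{\delta}/\kappa$ on $L^{2}$. Hence
\[
\big|\E\mathcal{R}-2\E\langle Gz_{1},q_{1}\rangle\big|\leq2\Vert G\Vert_{\infty}h+C\delta+o(1).
\]

Next, $\xi=z_{1}+q_{1}+m(D/\kappa)\ub$. The last term tends to zero uniformly and
$\Phi$ is Lipschitz, so we may omit that term. The second derivatives of $\Phi$
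are bounded by an absolute constant, and $\Phi(\xi)=\xi\otimes\xi$ for $|\xi|\leq
R$. Taylor's formula gives
\[
\big|\Phi(z_{1}+q_{1})-\Phi(z_{1})-z_{1}\otimes q_{1}-q_{1}\otimes z_{1}\big|\leq C_{0}\big(|q_{1}|^{2}+|q_{1}||z_{1}|^{2}/R\big).
\]
Finally $\E\int G:\Phi(z_{1})\,dx=0$, because the law of $z_{1}(x)$ does not
depend on $x$. Since $\E\Vert q_{1}\Vert^{2}\leq2h$, (ii) follows after enlarging
$C_{0}$.
\end{proof}

\subsection{The relative entropy inequality}

Let $G_{t}$ be the symmetric part of $\nabla\ub_{t}$. By (\ref{adm}), (\ref{H1})
and (\ref{shift}), $h(t)$ is bounded uniformly in $t$ and $\epsilon$. By
(\ref{Tal}), $\Vert\E u_{t}\Vert$ is bounded and $\E\langle\omega_{t},\ob
_{t}\rangle=O(\kappa)$. Thus (\ref{CM}) becomes
\[
h(t)=\beta^{-1}H(\nu_{t}|\mu_{\beta})-\E\langle u_{t},\ub_{t}\rangle+\tfrac{1}{2}\Vert\ub_{t}\Vert^{2}+O(\kappa^{-1}).
\]
The first term is at most its initial value, and the third one is constant.

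We test (\ref{bath}) with $\ub_{t}$. This is allowed by (\ref{chaos}) and the
rapid decay of the Fourier coefficients of $\ub_{t}$. The contribution of the
damping tends to zero by (\ref{H1}). Since $\ub$ solves the Euler equations, we
have $\langle u,\partial_{t}\ub\rangle=-2\langle G\ub,u\rangle$ and $\langle
G\ub,\ub\rangle=0$. Hence $\langle u\otimes u,G\rangle+\langle u,\partial_{t}
\ub\rangle=\mathcal{R}$, and
\begin{equation}
h(t)\leq h(0)-\int_{0}^{t}\E\mathcal{R}\,dt^{\prime}+o(1)\label{relative}
\end{equation}
uniformly in $t\leq T$.

We have $\Vert G_{t}\Vert\leq\Vert\ob_{0}\Vert$. Lemma \ref{lemma Reynolds} (i)
then gives
\[
h(t)\leq h(0)+o(1)+\int_{0}^{t}\big(2\Vert\nabla\ub\Vert_{\infty}h+C_{0}\Vert\ob_{0}\Vert\sqrt{h}\big)dt^{\prime}.
\]
Gronwall's lemma, applied to the square root of the right hand side, proves part
(i) of the theorem.

For part (ii), apply Proposition \ref{Prop IBP} with $F=F_{i}(\xi)=s(\xi
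/R)\xi_{i}$ and $g=G_{il}$, and sum over $i$ and $l$. We obtain
\[
\int_{0}^{t}\E\int G:\Phi(\xi)\,dx\,dt^{\prime}=\int_{0}^{t}\E\int\sum_{i,l,n}G_{il}\Sigma_{nl}\,\partial_{n}F_{i}(\xi)\,dx\,dt^{\prime}+o(1).
\]
Where $|\xi|\leq R$, the last integrand equals $G:\Sigma$, whose integral over
$\T$ is zero. The derivatives of $F_{i}$ are bounded uniformly in $R$, and
$\E\Vert\xi\Vert^{2}\leq C_{\delta}$. By Chebyshev's inequality the right hand
side has modulus at most $C_{\delta}R^{-2}+o(1)$. Together with (\ref{relative})
and Lemma \ref{lemma Reynolds} (ii), this yields
\[
h(t)\leq h(0)+C_{0}\int_{0}^{t}\Vert\nabla\ub\Vert_{\infty}h\,dt^{\prime}+C\delta+\frac{C_{\delta}}{R}+o(1).
\]
The constant $C_{0}$ does not depend on $\delta$ or $R$. We apply Gronwall's
lemma and let $\epsilon\rightarrow0$, then $R\rightarrow\infty$, then
$\delta\rightarrow0$. This proves part (ii).

\section{Proof of Theorem \ref{Thm intro}}

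Part (i) is Proposition \ref{Prop initial}. With (\ref{shift}), it gives the
entropy bound in (\ref{H1}). The estimate in part (iii) then follows from Theorem
\ref{Thm main} (i).

The rates of part (ii) satisfy (\ref{H1}) with $r=1$, and they satisfy (\ref{H2})
by Remark \ref{remark rates}. Let $\ob^{n}$ be the smooth solutions whose data are
mollifications of $\ob_{0}$. These data are bounded in $C^{\alpha}$. By the
classical theory \cite{MB}, $\Vert\nabla\ub_{t}^{n}\Vert_{\infty}$ is bounded
uniformly in $n$ and $t\leq T$, and $\ub^{n}\rightarrow\ub$ in $C([0,T];L^{2})$.
We apply Theorem \ref{Thm main} (ii) to $\ob^{n}$, and use (\ref{shift}) at times
$0$ and $t$. This gives
\[
\limsup_{\epsilon\rightarrow0}\,\sup_{t\leq T}h^{\epsilon}(t)\leq C\sup_{t\leq T}\Vert\ub_{t}^{n}-\ub_{t}\Vert^{2}
\]
with $C$ independent of $n$. Hence $\sup_{t}h^{\epsilon}(t)\rightarrow0$.

It remains to deduce (\ref{conv}) from this convergence. By (\ref{Tal}), for
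every $\delta>0$,
\[
\E\Vert\omega_{t}^{\epsilon}-\ob_{t}\Vert_{H^{-1-\delta}}^{2}\leq2\sum_{k}v_{k}\jk^{-2-2\delta}+4h^{\epsilon}(t).
\]
The right hand side tends to zero uniformly in $t$, which is the first statement.

For the second, the mode $k=0$ is constant in time, so let $k\neq0$. Write
\[
u\otimes u-\ub\otimes\ub=(u-\ub)\otimes(u-\ub)+(u-\ub)\otimes\ub+\ub\otimes(u-\ub).
\]
To the first term apply Lemma \ref{lemma Reynolds} (i), with $G$ equal to a
constant matrix times $\cos k\cdot x$ or $\sin k\cdot x$. To the others apply the
bound $\E|\langle u-\ub,f\rangle|\leq(\kappa^{-1}+\sqrt{2h^{\epsilon}})\Vert
f\Vert$, which follows from (\ref{Tal}). We find that $\sup_{t}\E|B_{k}(\omega
_{t}^{\epsilon})-B_{k}(\ob_{t})|\rightarrow0$. Since $\lambda_{k}=0$ for small
$\epsilon$, an integration in time concludes the proof.

\section{Remarks on the equation without bath\label{sect open}}

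\subsection{A criterion for convergence}

Theorem \ref{Thm main} (ii) does not require a bath. It reduces the unperturbed
problem to a property of frequencies far above the thermal one.

\begin{proposition}
In the setting of Theorem \ref{Thm intro}, let $\lambda_{k}\equiv0$. Then
$\sup_{t\leq T}h^{\epsilon}(t)\rightarrow0$ if and only if (\ref{H2}) holds for
some $N$ with $N/\kappa\rightarrow\infty$.
\end{proposition}

\begin{proof}
The argument of the previous section used only (\ref{H1}) and (\ref{H2}), so the
condition is sufficient. Conversely, apply (\ref{shift}) to the conditional laws
of the high modes. For all $N\geq\kappa$ this gives $\gamma_{N}(\nu_{t}
)\leq2h^{\epsilon}(t)+2\Vert\ob_{0}\Vert^{2}/\beta$. If this tends to zero
uniformly in $t$, then (\ref{H2}) holds when $\Lambda$ diverges slowly enough.
\end{proof}

\subsection{Two open problems}

By the proposition, the unperturbed solutions can fail to converge only if their
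entropy develops a heavy tail in frequency. We cannot exclude this. A conserved
quantity at the thermal scale, correlated with the stress and depending on the
smaller scales through a slowly decaying tail, could make the fluid respond
elastically to strain. Ruling out such quantities is a form of the ergodic
hypothesis for the energy-enstrophy ensemble.

The second problem concerns data that are only bounded. The integral of
$\Vert\nabla\ub\Vert_{\infty}$ may then be infinite, and our estimates provide no
bound on the macroscopic vorticity that could replace it, even with the bath.

\end{document}
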